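\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vg}{\mathrm{v}_g}
\newcommand{\db}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Vz}{V_{\mathbf{z}}}
\newcommand{\rH}{\rho^{\mathrm{H}}}
\newcommand{\rL}{\rho^{\mathrm{L}}}
\newcommand{\cjg}{\langle}
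\newcommand{\cjd}{\rangle}

\begin{document}

\title[A short proof of the $\HH^3$-WZW -- Liouville correspondence]{A short proof of the correspondence between the $\HH^3$-Wess-Zumino-Witten model and Liouville theory on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guillarmou, Kupiainen and Rhodes constructed the path integral of the gauged $\HH^3$-WZW model on a closed Riemann surface and expressed its correlation functions through those of Liouville theory. We give a shorter proof of their theorem, including the construction of the measure and the existence of the correlation functions. One argument covers every genus and every extension of line bundles, with or without zero modes. It rests on an exact Fourier formula valid for any background measure, one integrable majorant, and the Poincar\'e-Lelong formula. It uses no Witten Laplacian, anomaly formula, uniformisation or two-point moment bound for multiplicative chaos. The explicit formula on the sphere and the Weyl anomaly of the correlation functions follow as corollaries.
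\end{abstract}

\maketitle

\section{Introduction}

Two dimensional conformal field theories are described by their correlation functions \cite{BPZ}, and in a few cases these can be built from a path integral by probabilistic means. For Liouville theory this was done in \cite{DKRV,GRV} with the Gaussian Free Field (GFF) and Gaussian multiplicative chaos (GMC) \cite{Kah}. The Wess-Zumino-Witten model with target $\HH^3={\rm SL}(2,\C)/{\rm SU}(2)$, whose path integral goes back to \cite{GK}, was constructed by Guillarmou, Kupiainen and Rhodes \cite{GKR}. Their main theorem relates the correlation functions of the two theories. The purpose of this paper is to simplify its proof.

\subsection{The $\HH^3$-WZW model}
Let $\Sigma$ be a connected closed Riemann surface with a compatible metric $g$, and fix
\[ k>3,\qquad b=(k-2)^{-1/2}\in(0,1),\qquad Q=b+b^{-1}.\]
The gauge field is a rank $2$ holomorphic bundle with trivial determinant, presented as an extension $0\to\mc L^{-1}\to E\to\mc L\to0$. It enters only through the Hermitian holomorphic line bundle $\mc L$ and a smooth $\mc L^{-2}$-valued $(0,1)$-form $\beta$. Both are arbitrary here. We write $\db$ for the Dolbeault operator of $\mc L^{-2}$ and set
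\[ W_0=\ker\db,\qquad W_1=\ker\db^*,\qquad d=\dim W_0,\qquad N=\dim W_1.\]
The case $W_0=0$ is called generic. The fields are a real distribution $\phi$ and a distributional section $\gamma$ of $\mc L^{-2}$, which is Gaussian given $\phi$ (Definition \ref{def:PI}). The primary fields are renormalised versions of
\[ V_{j,\mu}(z)=e^{2(j+1)\phi(z)}e^{2i\im(\mu\gamma(z))},\qquad j\in\R,\quad \mu\in\mc L^2_z .\]

\subsection{The $\HH^3$-WZW -- Liouville correspondence}
On the sphere, Ribault and Teschner \cite{RT} found that a correlation function of the $V_{j_\ell,\mu_\ell}(z_\ell)$ is a Liouville correlation function with additional insertions at the zeros of $\sum_\ell\mu_\ell\,dz/(z_\ell-z)$. In general this differential is replaced by an affine space of meromorphic differentials, over which one integrates.

Fix distinct points $\bz=(z_1,\dots,z_m)$, real weights $j_1,\dots,j_m$, and put
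\begin{gather*}
\Vz=\mc L^2_{z_1}\times\dots\times\mc L^2_{z_m},\qquad
\Vz^0=\Big\{\mu\in \Vz \,\Big|\, \sum_\ell\mu_\ell\gamma_0(z_\ell)=0\ \ \forall\gamma_0\in W_0\Big\},\\
s_0=\sum_{\ell}(j_\ell+1)-(k-2)\deg\mc L-\tfrac12\chi(\Sigma).
\end{gather*}
The admissibility bounds of \cite{GKR} are
\begin{equation}\label{adm}
j_\ell<-\tfrac12\quad\text{for all }\ell,\qquad\qquad \sum_\ell(j_\ell+1)-k\deg\mc L>d .
\end{equation}
The space $\Vz^0$ carries a Lebesgue measure $\delta_{\Vz^0}$, normalised in \eqref{delta}. As in \cite{GKR}, its definition presupposes that
\begin{equation}\label{inj}
\text{no nonzero element of $W_0$ vanishes at all the points $z_\ell$.}
\end{equation}
This is automatic if $W_0=0$ or $m>-2\deg\mc L$. Without it the observables are constant along a line in $W_0$, and the integral over zero modes diverges.

To $\mu\in\Vz^0\setminus\{0\}$ we attach an $\mc L^{-2}$-valued $(0,1)$-form $\Gamma_\mu$, see \eqref{eta}. For $\omega\in W_1$, the form $\eta=\Gamma_\mu+\omega$ is conjugate to a meromorphic $\mc L^2$-valued differential $\eta^*$ with residues $-\mu_\ell/\pi$ at the $z_\ell$. Let $n_x$ be the order of $\eta^*$ at $x\in\Sigma$, and set
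\begin{equation}\label{weights}
a_{z_\ell}=2b(j_\ell+1),\qquad a_x=0\ \text{ elsewhere},\qquad \alpha_x=a_x-n_x/b.
\end{equation}
Thus $\alpha_{z_\ell}=2b(j_\ell+1)+1/b$ if $\mu_\ell\ne0$, and any other point where $\eta^*$ vanishes to order $n$ has weight $-n/b$. Products over $x$ involve only the finitely many points with $(a_x,n_x)\ne(0,0)$.

\begin{theorem}[\textbf{WZW--Liouville correspondence} {\cite[Theorems 1.4, 7.2, 7.3]{GKR}}]\label{main}
Assume \eqref{adm} and \eqref{inj}. The correlation function of Definition \ref{def:corr} exists in $\mc D'(\Vz\setminus\{0\})$ and equals $H(\mu)\,\delta_{\Vz^0}$, where
\begin{equation}\label{corresp}
H(\mu)=\frac{A}{k^N}\Big(\frac k\pi\Big)^{s_0}\int_{W_1}e^{-2i\im\cjg\eta,\beta\cjd}\,\Theta(\eta)\,
\Big\cjg\prod_xV_{\alpha_x}(x)\Big\cjd^{\rm L}_{g}\,\dd\omega,\qquad \eta=\Gamma_\mu+\omega .
\end{equation}
The integral converges absolutely. The constant $A$ and the function $\Theta$ are given by \eqref{A} and \eqref{Theta}. If $W_0=0$, the correlation function also exists pointwise and equals $H(\mu)$ at each $\mu\neq0$. If $\sum_\ell j_\ell<k\deg\mc L$, existence and the identity hold in $\mc D'(\Vz)$.
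\end{theorem}

The expression of the correlation functions by negative moments of GMC, the explicit formula on the sphere and the Weyl anomaly \cite[Theorems 1.1, 1.2, Proposition 1.3]{GKR} are recovered in Proposition \ref{prop:corr} and Section \ref{sec:cor}.

\subsection{Earlier work and method of proof}
The plan of integrating out $\gamma$ and absorbing $\log|\eta|^2$ into $\phi$ is due, at the formal level, to Hikida and Schomerus \cite{HS}. Gaw\k{e}dzki \cite[(4.6)]{Gaw} wrote the contribution of the cokernel as a Gaussian integral over $W_1$. Both ideas are used in \cite{GKR}, which is the closest earlier work and the only rigorous treatment we know. From it we take the definition of the model and the use of the Cameron-Martin and Poincar\'e-Lelong formulas. None of its results is used. The proof is shortened in four places.

\begin{enumerate}
\item In \cite{GKR} the regularisation is removed in an expression containing a random projection, a random shift and an inverse Gram matrix. The integral over $W_1$ is introduced afterwards. We introduce it first, in an identity valid for any background measure (Lemma \ref{fourier}). All three objects then cancel, and every limit is controlled by one estimate on a quadratic form (Lemma \ref{estimate}).
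\item The field $\gamma$ is constructed for any finite measure of full support by the Sobolev embedding (Lemma \ref{witten}). This replaces the two-point moment bounds of \cite[Appendix A]{GKR}. Only the fixed operator $\db$ is inverted, so the Witten Laplacians of \cite[Lemma 6.1]{GKR} do not appear.
\item The zero modes are handled by positivity, through Bochner's theorem. The sphere, the generic case and the non-generic case need no separate treatment, and the cutoffs may be sharp or smooth.
\item The two theories are compared directly in the given metric (Lemma \ref{PL}). The reduction to constant curvature in \cite{GKR} requires uniformisation, the Weyl anomaly of both theories and anomaly formulas for determinants. Here the Weyl anomaly of the $\HH^3$ correlation functions is a consequence of the correspondence.
\end{enumerate}

Section \ref{sec:prelim} lists the standard facts we use, and Sections \ref{sec:PI}--\ref{sec:corresp} contain the whole proof. We do not revisit the other topics of \cite{GKR}, such as gauge covariance and the structure constants.

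\section{Preliminary background}\label{sec:prelim}

\subsection{Geometric background}
Let $d_g$, $\vg$, $K_g$ and $\Delta_g\ge0$ be the distance, volume, scalar curvature and Laplacian of $g$. Let $c_1=\frac i{2\pi}F_{\mc L}$ be the Chern form of $\mc L$ and $\kappa=\frac1{4\pi}K_g\vg$. Their integrals are $\deg\mc L$ and $\chi(\Sigma)$. The Riemann-Roch theorem gives
\begin{equation}\label{RR}
N=d+2\deg\mc L-\tfrac12\chi(\Sigma),\qquad\text{hence}\qquad s_0-N=\sum_\ell(j_\ell+1)-k\deg\mc L-d.
\end{equation}
So the second bound in \eqref{adm} says that $s_0>N$.

Norms of forms are normalised by $|dz|^2=|d\bar z|^2=1/g(z)$ when $g=g(z)|dz|^2$. We write $\cjg\cdot,\cdot\cjd$ for the $L^2(\vg)$ product, linear in the first variable, and $\cjg\cdot,\cdot\cjd_\theta$ when $\vg$ is replaced by a measure $\theta$. The first product defines the Lebesgue measures $\dd\gamma_0$ on $W_0$ and $\dd\omega$ on $W_1$.

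Let $\mc D_0=\db^*\db$, let $P_0$ be the orthogonal projection on $W_0$, and let $T=\db\,\mc D_0^{-1}(1-P_0)$. Then $\db^*T=1-P_0$. By elliptic theory \cite[Chapter 7]{Tay}, $T$ is a pseudodifferential operator of order $-1$. In particular it maps the Sobolev space $\mc H^s$ to $\mc H^{s+1}$, and its kernel is smooth off the diagonal with
\begin{equation}\label{kernel}
|T(x,y)|\le C/d_g(x,y).
\end{equation}

\subsection{Green's function and charges}
Let $G$ be the Green function of $\Delta_g/2\pi$ with mean zero, and write $G\rho=\int G(\cdot,y)\rho(\dd y)$. The function $G(x,y)+\log d_g(x,y)$ extends continuously to the diagonal, and \emph{we denote its value there by $G(x,x)$}.

A \emph{charge} $\rho$ is the sum of a finite real combination $\sum_xa_x\delta_x$ of Dirac masses and a smooth real $2$-form. With the above convention, its energy is
\[ B(\rho)=\tfrac12\iint G\,\dd\rho\,\dd\rho .\]
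Let $\rho_\eps$ be obtained by replacing each $\delta_x$ with the uniform probability on the geodesic circle of centre $x$ and radius $\eps$. As $\eps\to0$, we have $G\rho_\eps\to G\rho$ pointwise away from the atoms, and (see \cite[Section 3]{GRV})
\begin{gather}
G\rho_\eps(y)=-\sum_xa_x\log\big(d_g(x,y)\vee\eps\big)+O(1)\quad\text{uniformly in }y,\label{Geps}\\
B_\eps(\rho):=\tfrac12\iint G\,\dd\rho_\eps\,\dd\rho_\eps+\tfrac12\sum_xa_x^2\log\eps\longrightarrow B(\rho).\notag
\end{gather}

\subsection{Gaussian Free Field and multiplicative chaos}
Let $X$ be the GFF with covariance $G$, let $X_\eps$ be its circle average, and let $M=\lim_{\eps\to0}\eps^{2b^2}e^{2bX_\eps}\vg$. This is an almost surely finite measure. We use two of its properties:
\begin{align}
&\E[M(U)^{-p}]<\infty &&\text{for each disc $U$ and each }p>0,\label{neg}\\
&\int_\Sigma d_g(x,y)^{-2b\alpha}M(\dd y)<\infty\ \text{ a.s.} &&\text{for each fixed $x$ and each }\alpha<Q.\label{sing}
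\end{align}
See \cite[Theorem 2.12]{RV} and \cite[Lemma 3.3 and its proof]{DKRV}. Both statements are local, and they are also the inputs for Liouville theory on surfaces \cite{GRV}. They imply that $M$ a.s. has full support and does not charge a given point.

For $c\in\R$ and a charge $\rho$, set
\[ \mc V_\eps(\rho)=\eps^{\sum_xa_x^2/2}\exp\int_\Sigma(c+X)\,\dd\rho_\eps .\]
Shifting $X$ by the continuous function $G\rho_\eps$ multiplies $M$ by $e^{2bG\rho_\eps}$. The Cameron-Martin theorem therefore reads
\begin{equation}\label{CM}
\E\big[\mc V_\eps(\rho)F(M)\big]=e^{c\rho(\Sigma)+B_\eps(\rho)}\,\E\big[F(e^{2bG\rho_\eps}M)\big]
\end{equation}
whenever $F\ge0$ or one side converges absolutely.

\subsection{Liouville correlation functions}
Let $\rho=\sum_x\alpha_x\delta_x-Q\kappa$ and $Z=(\det\Delta_g/\vg(\Sigma))^{-1/2}$. With cosmological constant $1$, the Liouville correlation function is defined by
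\[ \Big\cjg\prod_xV_{\alpha_x}(x)\Big\cjd^{\rm L}_g=\lim_{\eps\to0}Z\int_\R\E\big[\mc V_\eps(\rho)\,e^{-e^{2bc}M(\Sigma)}\big]\dd c .\]
Under the Seiberg bounds $\alpha_x<Q$ and $s:=\rho(\Sigma)/2b>0$, it equals \cite{DKRV,GRV}
\begin{equation}\label{liouville}
Z\,e^{B(\rho)}\,\frac{\Gamma(s)}{2b}\,\E\Big[\Big(\int_\Sigma e^{2bG\rho}\dd M\Big)^{-s}\Big].
\end{equation}
This holds for any metric and genus. Indeed, apply \eqref{CM} and
\begin{equation}\label{euler}
\int_\R e^{2bsc-te^{2bc}}\dd c=\frac{\Gamma(s)}{2b}\,t^{-s},\qquad s,t>0.
\end{equation}
The integrals $\int e^{2bG\rho_\eps}\dd M$ converge a.s. by \eqref{Geps} and \eqref{sing}. They are bounded below by a fixed multiple of $M(U)$ for a disc $U$ away from the atoms, so \eqref{neg} allows dominated convergence.

\section{Probabilistic construction of the path integral}\label{sec:PI}

\subsection{Witten fields}
In this subsection $\theta$ is any finite measure on $\Sigma$ with full support, so that $\cjg\cdot,\cdot\cjd_\theta$ is positive definite on $W_1$. Let $\Pi^\theta$ be the $L^2(\theta)$-orthogonal projection on $W_1$ and let $T^\theta=(1-\Pi^\theta)T$. For a continuous $\mc L^{-2}$-valued $(0,1)$-form $\eta$, put
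\[ \Phi_\theta(\eta)=\exp\Big(2i\im\cjg\beta,\eta\cjd-\frac\pi k\|\eta\|_\theta^2\Big).\]
Fix $s>0$.

\begin{lemma}[\textbf{Existence of the Witten field}]\label{witten}
There is a circular complex Gaussian law $\mathsf P_\theta$ on $\mc H^{-s}(\Sigma;\mc L^{-2})$ under which $\cjg\gamma,f\cjd$ has mean $\cjg\beta,T^\theta f\cjd$ and variance $\frac\pi k\|T^\theta f\|^2_\theta$ for all $f\in\mc H^s$. It depends measurably on $\theta$ and is characterised by
\begin{equation}\label{charf}
\int e^{2i\im\cjg\gamma,f\cjd}\,\mathsf P_\theta(\dd\gamma)=\Phi_\theta(T^\theta f).
\end{equation}
\end{lemma}

\begin{proof}
Since $\mc H^{s+1}\subset C^0$, we have $|Tf(x)|\le C\|f\|_{\mc H^s}$ uniformly in $x$. The mean is therefore a continuous functional of $f$. For an orthonormal basis $(f_n)$ of $\mc H^s$, the same bound says $\sum_n|Tf_n(x)|^2\le C^2$. Hence
\[ \sum_n\|T^\theta f_n\|_\theta^2\le\sum_n\|Tf_n\|^2_\theta\le C^2\theta(\Sigma).\]
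The covariance is thus of trace class, and the Gaussian law exists. Formula \eqref{charf} is its characteristic function. This is measurable in $\theta$ for each $f$, hence so is $\mathsf P_\theta$.
\end{proof}

Let $\mc G^\theta$ be the Gram matrix for $\cjg\cdot,\cdot\cjd_\theta$ of a $\cjg\cdot,\cdot\cjd$-orthonormal basis of $W_1$. Let $\beta^\theta\in W_1$ be defined by $\cjg\beta^\theta,\omega\cjd_\theta=\cjg\beta,\omega\cjd$ for all $\omega\in W_1$. In the path integral, $\mathsf P_\theta$ comes with the weight
\[ w(\theta)=\frac{1}{\det\mc G^\theta}\exp\Big(-\frac k\pi\|\beta^\theta\|_\theta^2\Big).\]
The next identity is all we need to know about the pair $(w(\theta),\mathsf P_\theta)$.

\begin{lemma}[\textbf{Fourier formula}]\label{fourier}
For every smooth section $f$ of $\mc L^{-2}$,
\[ w(\theta)\int e^{2i\im\cjg\gamma,f\cjd}\,\mathsf P_\theta(\dd\gamma)=k^{-N}\int_{W_1}\Phi_\theta(Tf+\omega)\,\dd\omega .\]
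\end{lemma}

\begin{proof}
By translating $\omega$, we may replace $Tf$ with $T^\theta f$ on the right. As $T^\theta f$ is orthogonal to $W_1$ in $L^2(\theta)$, we have $\Phi_\theta(T^\theta f+\omega)=\Phi_\theta(T^\theta f)\Phi_\theta(\omega)$. The first factor is \eqref{charf}. The integral of the second is Gaussian:
\[ \int_{W_1}e^{2i\im\cjg\beta^\theta,\omega\cjd_\theta-\frac\pi k\|\omega\|^2_\theta}\,\dd\omega=k^Nw(\theta).\qedhere\]
\end{proof}

\subsection{Definition of the path integral}
Set $\mc K=\kappa+2(k-2)c_1$ and
\begin{equation}\label{A}
A=C_k\,\det(\mc D_0)^{-1}\,e^{\frac k\pi\cjg\beta,\beta\cjd}.
\end{equation}
The determinant is zeta-regularised, and $C_k>0$ is the normalising constant of \cite{GKR}. It does not depend on $g$, and its value plays no role.

\begin{definition}[\textbf{Path integral}]\label{def:PI}
With $\theta=e^{2bc}M$, we set
\[ \cjg F\cjd^{\HH^3}_g=AZ\int_\R\int_{W_0}\E\Big[e^{-b\int(c+X)\mc K}\,w(\theta)\int F\big(b(c+X),\gamma_0+\gamma\big)\,\mathsf P_\theta(\dd\gamma)\Big]\dd\gamma_0\,\dd c .\]
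\end{definition}

This is \cite[Definition 6.10]{GKR}. In the notation used there, $T=T_0$ and $\beta^\theta=\hat\Pi^\theta\beta$, and $\mathsf P_\theta$ is the conditional law of $\gamma_g+Y^\theta(\beta)$, because
\[ \cjg Y^\theta(\beta),f\cjd=\cjg\beta,Tf\cjd-\cjg\beta^\theta,Tf\cjd_\theta=\cjg\beta,T^\theta f\cjd .\]
The factor $e^{-(2k\deg\mc L+2d)bc}$ displayed there is $e^{-bc\int\mc K}e^{-2Nbc}$ by \eqref{RR}, and $e^{-2Nbc}$ is contained in $w(e^{2bc}M)$.

\section{Correlation functions}\label{sec:corr}

We assume \eqref{adm} and \eqref{inj} from now on. The dual of $\Vz$ is $\Vz^*=\prod_\ell\mc L^{-2}_{z_\ell}$, and we denote the pairing by $\mu\cdot x$. By \eqref{inj}, the map ${\rm ev}:\gamma_0\mapsto\gamma_0(\bz)$ from $W_0$ to $\Vz^*$ is injective, so $\dim\Vz^0=m-d$. Let $\delta_{\Vz^0}$ be $\pi^{2d}\det({\rm ev}^*{\rm ev})^{-1}$ times the Euclidean measure on $\Vz^0$. For $\psi\in C_c^\infty(\Vz)$, Fourier inversion gives
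\begin{equation}\label{delta}
\int_{W_0}\hat\psi(\gamma_0(\bz))\,\dd\gamma_0=\int\psi\,\dd\delta_{\Vz^0},\qquad\text{where}\quad\hat\psi(x)=\int_{\Vz}\psi(\mu)e^{2i\im\mu\cdot x}\dd\mu .
\end{equation}

Let $\gamma_\eps(z_\ell)$ be the average of $\gamma$, in a fixed smooth frame near $z_\ell$, against a smooth function which is $O(\eps^{-2})$, is supported within distance $O(\eps)$ of $z_\ell$, and has integral tending to $1$. The regularised primary fields are
\[ V^\eps_{j_\ell,\mu_\ell}(z_\ell)=\eps^{2b^2(j_\ell+1)^2}e^{2b(j_\ell+1)(c+X_\eps(z_\ell))}e^{2i\im\mu_\ell(\gamma_0(z_\ell)+\gamma_\eps(z_\ell))}.\]
Let $\tau_R:\R\to[0,1]$ be any measurable functions with bounded support which tend pointwise to $1$ as $R\to\infty$.

\begin{definition}[\textbf{Correlation functions}]\label{def:corr}
As a distribution in $\mu$,
\[ \Big\cjg\prod_\ell V_{j_\ell,\mu_\ell}(z_\ell)\Big\cjd^{\HH^3}_g=\lim_{R\to\infty}\lim_{R'\to\infty}\lim_{\eps\to0}\Big\cjg\tau_R(c)\,\tau_{R'}(|\gamma_0|)\prod_\ell V^\eps_{j_\ell,\mu_\ell}(z_\ell)\Big\cjd^{\HH^3}_g .\]
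\end{definition}

The real exponentials in these fields combine with $e^{-b\int(c+X)\mc K}$ into $\mc V_\eps(\rH)$, where
\begin{equation}\label{rhoH}
\rH=\sum_xa_x\delta_x-b\kappa-\tfrac2b\,c_1,\qquad \rH(\Sigma)=2bs_0,
\end{equation}
and $a_x$ is as in \eqref{weights}. For the phases, write $\mu\cdot\gamma_\eps(\bz)=\cjg\gamma,f^\eps_\mu\cjd$ with $f_\mu^\eps$ a smooth section. As $\eps\to0$, it tends to the combination of Dirac masses $f_\mu$ defined by $\cjg\gamma,f_\mu\cjd=\mu\cdot\gamma(\bz)$ for smooth $\gamma$. For $v=(\mu,\omega)\in\Vz\times W_1$, put
\begin{equation}\label{eta}
\Gamma_\mu=Tf_\mu,\qquad \eta_v=\Gamma_\mu+\omega,\qquad \eta^\eps_v=Tf^\eps_\mu+\omega .
\end{equation}
These are $\R$-linear in $v$. By \eqref{kernel},
\begin{equation}\label{etabound}
|\eta_v^\eps(y)|\le\frac{C|v|}{d_g(y,\bz)\vee\eps},
\end{equation}
and $\eta^\eps_v\to\eta_v$ locally uniformly on $\Sigma\setminus\bz$, hence also in $L^1(\vg)$. Define the random quadratic forms
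\[ q_\eps(v)=\frac\pi k\int_\Sigma|\eta^\eps_v|^2e^{2bG\rH_\eps}\dd M,\qquad q(v)=\frac\pi k\int_\Sigma|\eta_v|^2e^{2bG\rH}\dd M .\]

\begin{lemma}[\textbf{Main estimate}]\label{estimate}
Almost surely, $q$ is finite and $q_\eps\to q$ on $\Vz\times W_1$. There is a random variable $\mathfrak m>0$, with negative moments of all orders, such that $q_\eps(v)\ge\mathfrak m|v|^2$ for all $v$ and all $\eps$ below a deterministic threshold.
\end{lemma}

\begin{proof}
By \eqref{Geps} and \eqref{etabound}, the integrand of $q_\eps(v)$ is at most
\[ C|v|^2\Big(1+\sum_\ell d_g(y,z_\ell)^{-2b(a_{z_\ell}+1/b)}\Big).\]
Since $j_\ell<-1/2$ means $a_{z_\ell}+1/b<Q$, this is a.s. $M$-integrable by \eqref{sing}. Dominated convergence gives the first claim.

If $\eta_v$ vanishes on $\Sigma\setminus\bz$, then $0=\db^*\eta_v=f_\mu-P_0f_\mu$. So $f_\mu$ is smooth, which forces $\mu=0$ and then $\omega=0$. Thus for each unit vector $v$ there is a closed disc in $\Sigma\setminus\bz$ on which $\eta_v$ has no zero. By compactness of the unit sphere, there are $\delta>0$ and finitely many such discs $U_i$ with the property that every unit vector $v$ satisfies $|\eta_v|\ge2\delta$ on one of them. For small $\eps$ we have $|\eta^\eps_v|\ge\delta$ on the same disc, and $G\rH_\eps$ is uniformly bounded there. We may therefore take for $\mathfrak m$ a constant multiple of $\min_iM(U_i)$, and conclude by \eqref{neg}.
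\end{proof}

\begin{proposition}[\textbf{Existence of correlation functions}]\label{prop:corr}
The correlation function exists, in each of the senses stated in Theorem \ref{main}, and equals $H(\mu)\delta_{\Vz^0}$ with
\begin{equation}\label{moment}
H(\mu)=\frac{AZ}{k^N}\,e^{B(\rH)}\,\frac{\Gamma(s_0)}{2b}\int_{W_1}e^{-2i\im\cjg\eta_{\mu,\omega},\beta\cjd}\,\E\big[q(\mu,\omega)^{-s_0}\big]\,\dd\omega .
\end{equation}
The integral converges absolutely for $\mu\ne0$, and $|H(\mu)|\le C|\mu|^{-2(s_0-N)}$.
\end{proposition}

\begin{proof}
The regularised correlation function is the product
\[ AZ\,J_{R,\eps}(\mu)\int_{W_0}\tau_{R'}(|\gamma_0|)\,e^{2i\im\mu\cdot\gamma_0(\bz)}\dd\gamma_0,\]
where, with $\theta=e^{2bc}M$,
\begin{equation}\label{J}
J_{R,\eps}(\mu)=\int_\R\tau_R(c)\,\E\Big[\mc V_\eps(\rH)\,w(\theta)\int e^{2i\im\mu\cdot\gamma_\eps(\bz)}\mathsf P_\theta(\dd\gamma)\Big]\dd c .
\end{equation}
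Lemma \ref{fourier} followed by \eqref{CM} gives
\begin{equation}\label{J2}
J_{R,\eps}(\mu)=\frac{e^{B_\eps(\rH)}}{k^N}\int_\R\int_{W_1}\tau_R(c)\,e^{2i\im\cjg\beta,\eta^\eps_{\mu,\omega}\cjd}\,\E\Big[e^{2bs_0c-e^{2bc}q_\eps(\mu,\omega)}\Big]\dd\omega\,\dd c .
\end{equation}
By Lemma \ref{estimate}, the integrand is dominated by
\[ D_\mu=\exp\Big(2bs_0c-e^{2bc}\,\mathfrak m\,(|\mu|^2+|\omega|^2)\Big)\le D_0 .\]
Integrating first in $\omega$, then using \eqref{euler} and $s_0>N$ for the second formula, we get
\begin{equation}\label{majorant}
\begin{gathered}
\E\iint\tau_R(c)\,D_0\,\dd\omega\,\dd c\le C_R\,\E[\mathfrak m^{-N}],\\
\E\iint D_\mu\,\dd\omega\,\dd c=C\,\E[\mathfrak m^{-s_0}]\,|\mu|^{-2(s_0-N)}.
\end{gathered}
\end{equation}
The first bound justifies the above use of \eqref{CM} and of Fubini's theorem. At $\mu=0$ it shows that \eqref{J} converges absolutely. We now take the three limits in order.

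\smallskip
\noindent\emph{The limit $\eps\to0$.} By Lemma \ref{estimate} and the first bound in \eqref{majorant}, $J_{R,\eps}$ converges pointwise and boundedly to the function $J_R$ obtained by deleting $\eps$ in \eqref{J2}. The same bound shows that $J_R$ is continuous on $\Vz$.

\smallskip
\noindent\emph{The limit $R'\to\infty$.} By \eqref{J}, $J_{R,\eps}$ is the Fourier transform of a finite positive measure on $\Vz^*$. Hence $J_R$ is positive definite. Being continuous, it has the form $J_R(\mu)=\int e^{2i\im\mu\cdot x}\nu(\dd x)$ for a finite positive measure $\nu$, by Bochner's theorem. After $\eps\to0$, the pairing with $\psi\in C_c^\infty(\Vz)$ is therefore
\[ AZ\int\nu(\dd x)\int_{W_0}\tau_{R'}(|\gamma_0|)\,\hat\psi\big(x+\gamma_0(\bz)\big)\,\dd\gamma_0 .\]
As $\hat\psi$ is a Schwartz function and ${\rm ev}$ is injective, $\int_{W_0}|\hat\psi(x+\gamma_0(\bz))|\dd\gamma_0$ is bounded uniformly in $x$. So we may replace $\tau_{R'}$ by $1$ in the limit. Applying \eqref{delta} to $\psi(\mu)e^{2i\im\mu\cdot x}$, we find that the limit is $AZ\int\psi J_R\,\dd\delta_{\Vz^0}$. If $W_0=0$, there is no integral over $\gamma_0$ and this step is void.

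\smallskip
\noindent\emph{The limit $R\to\infty$.} By the second formula in \eqref{majorant}, $|J_R(\mu)|\le C|\mu|^{-2(s_0-N)}$ uniformly in $R$, and for $\mu\ne0$ we may let $\tau_R\to1$ under the integral. Then \eqref{euler} gives $AZJ_R(\mu)\to H(\mu)$. This proves the pointwise statement for $W_0=0$, and convergence in $\mc D'(\Vz\setminus\{0\})$ in general. Finally, $|\mu|^{-2(s_0-N)}$ is locally integrable on $\Vz^0$ if $s_0-N<m-d$. By \eqref{RR}, this is the condition $\sum_\ell j_\ell<k\deg\mc L$.
\end{proof}

\section{Correspondence with Liouville theory}\label{sec:corresp}

It remains to recognise the expectation in \eqref{moment} as \eqref{liouville}. This is a deterministic matter. In a holomorphic coordinate $z$ and a holomorphic frame $e$ of $\mc L^{-2}$, the conjugate of $\eta=h\,e\,d\bar z$ is
\[ \eta^*=|e|^2\,\bar h\;e^{-1}dz .\]
The map $\eta\mapsto\eta^*$ is an antilinear isometry onto $\mc L^2\otimes\Lambda^{1,0}\Sigma$.

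\begin{lemma}[\textbf{New insertions}]\label{PL}
Let $\mu\in\Vz^0\setminus\{0\}$, $\omega\in W_1$ and $\eta=\Gamma_\mu+\omega$. Then $\eta^*$ is a nonzero meromorphic section. Its poles are the points $z_\ell$ with $\mu_\ell\ne0$, and they are simple with residue $-\mu_\ell/\pi$. With the weights \eqref{weights}, the charge $\rL=\sum_x\alpha_x\delta_x-Q\kappa$ has total mass $2bs_0$ and
\begin{equation}\label{logeta}
\log|\eta|^2=C(\eta)+2b\,G(\rL-\rH),\qquad C(\eta):=\frac1{\vg(\Sigma)}\int_\Sigma\log|\eta|^2\,\dd\vg .
\end{equation}
\end{lemma}

\begin{proof}
The condition $\mu\in\Vz^0$ says that $P_0f_\mu=0$, so $\db^*\eta=f_\mu$. Testing against $\zeta e$, with $\zeta$ a smooth function supported in the chart, gives
\[ \int\partial_{\bar z}\zeta\;|e|^2\bar h\;\dd^2z=\sum_\ell\mu_\ell(e)\,\zeta(z_\ell).\]
That is, $\partial_{\bar z}(|e|^2\bar h)=-\sum_\ell\mu_\ell(e)\delta_{z_\ell}$. Since $\partial_{\bar z}(1/z)=\pi\delta_0$, the statements on $\eta^*$ follow from Weyl's lemma.

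The bundle $\mc L^2\otimes\Lambda^{1,0}\Sigma$ has Chern form $2c_1-\kappa$. The Poincar\'e-Lelong formula \cite[Chapter 3]{GH} and \eqref{rhoH} give
\begin{equation}\label{lelong}
\frac1{4\pi}\big(\Delta_g\log|\eta|^2\big)\vg=2c_1-\kappa-\sum_xn_x\delta_x=b\,(\rL-\rH).
\end{equation}
Integrating over $\Sigma$ shows that $\rL$ and $\rH$ have the same mass. Applying $G$ gives \eqref{logeta}.
\end{proof}

The prefactor in Theorem \ref{main} is
\begin{equation}\label{Theta}
\Theta(\eta)=\exp\big(B(\rH)-B(\rL)-s_0\,C(\eta)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\mu\in\Vz^0\setminus\{0\}$ and $\omega\in W_1$. The charge $\rL$ satisfies the Seiberg bounds. Indeed, its mass is $2bs_0>0$, we have $\alpha_{z_\ell}\le a_{z_\ell}+1/b<Q$, and $\alpha_x\le0$ at the other points. By \eqref{logeta}, almost surely
\[ q(\mu,\omega)=\frac\pi k\,e^{C(\eta)}\int_\Sigma e^{2bG\rL}\dd M .\]
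Hence \eqref{liouville} gives
\[ Z\,e^{B(\rH)}\frac{\Gamma(s_0)}{2b}\,\E\big[q(\mu,\omega)^{-s_0}\big]=\Big(\frac k\pi\Big)^{s_0}\Theta(\eta)\Big\cjg\prod_xV_{\alpha_x}(x)\Big\cjd^{\rm L}_g .\]
Substituting this in Proposition \ref{prop:corr} proves the theorem.
\end{proof}

\begin{remark}
The condition $\sum_\ell j_\ell<k\deg\mc L$ comes from \cite[Propositions 6.16, 6.17]{GKR}, on which Theorem 7.3 there rests. It is automatic when $\deg\mc L\ge0$, and it cannot be removed in general. For $\beta=0$ and $m>d$, the function $H$ is positive and homogeneous of degree $-2(s_0-N)$. So it is not locally integrable on $\Vz^0$ when the condition fails.
\end{remark}

\begin{remark}
A few normalising constants differ from those printed in \cite{GKR}. The quantity $C(\eta)$ is the mean of $\log|\eta|^2$ rather than its integral. The Euler factors $\Gamma(s_0)$ cancel. The power $k^{-N}$ and the constant in $\delta_{\Vz^0}$ are those dictated by Lemma \ref{fourier} and \eqref{delta}.
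\end{remark}

\section{The Riemann sphere and the Weyl anomaly}\label{sec:cor}

This section is not needed for Theorem \ref{main}. It derives two further statements of \cite{GKR} from a formula for $\Theta$ which involves no Green function.

\subsection{A formula for the prefactor}
Let $\lambda=\log|\eta|^2$. At a zero or pole $x$, let $\lambda(x)$ denote the finite part $\lim_{y\to x}(\lambda(y)-2n_x\log d_g(x,y))$. With our convention for $G(x,x)$, identity \eqref{logeta} then holds at every point. Therefore
\[ B(\rL)-B(\rH)=\frac12\int G(\rL-\rH)\,\dd(\rL+\rH)=\frac1{4b}\int\lambda\,\dd(\rL+\rH)-s_0C(\eta).\]
Since $Q^2-b^2=(Q+b)/b$, this gives
\begin{equation}\label{Theta2}
\log\Theta(\eta)=-\frac1{4b}\sum_x(a_x+\alpha_x)\lambda(x)+\frac{Q^2-b^2}4\int\lambda\,\kappa+\frac1{2b^2}\int\lambda\,c_1 .
\end{equation}
We shall also use the following identity, which follows from $n_x=b(a_x-\alpha_x)$:
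\begin{equation}\label{hx}
h_x:=\frac{\alpha_x}2\Big(Q-\frac{\alpha_x}2\Big)-\frac{a_x}2\Big(b-\frac{a_x}2\Big)=\frac{(a_x+\alpha_x)(1+n_x)}{4b}-\frac{Q^2-b^2}4\,n_x .
\end{equation}

\subsection{Correspondence on the sphere}
Let $\Sigma=\hat\C$ with $g=g(z)|dz|^2$ and $z_\ell\in\C$. Let $\mc L$ be trivial and $\beta=0$. Then $d=1$, $N=0$ and $s_0=\sum_\ell(j_\ell+1)-1$. The space $\Vz^0$ is $\{\sum_\ell\mu_\ell=0\}$, and $\delta_{\Vz^0}=\pi^2\vg(\hat\C)\,\dd\mu_1\cdots\dd\mu_{m-1}$. Set
\[ g(\infty)=\lim_{z\to\infty}|z|^4g(z),\qquad I_g=2\log g(\infty)+\int\log g\;\kappa .\]
For $\mu\in\Vz^0\setminus\{0\}$, let $u$ be the first nonzero term of the sequence $(\sum_\ell\mu_\ell z_\ell^r)_{r\ge1}$.

\begin{corollary}[{\cite[Theorem 4.2]{GKR}}]
If $j_\ell<-1/2$ for all $\ell$ and $s_0>0$, the correlation function exists in $\mc D'(\C^m)$ and equals
\[ A\,e^{-\frac{Q^2-b^2}4I_g}\Big(\frac{|u|^2}{\pi k}\Big)^{-s_0}\prod_{x\in\hat\C}g(x)^{h_x}\prod_{\{x,x'\}\subset\C}|x-x'|^{\alpha_x\alpha_{x'}-a_xa_{x'}}\;\Big\cjg\prod_xV_{\alpha_x}(x)\Big\cjd^{\rm L}_g\,\delta_{\Vz^0}.\]
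The second product is over unordered pairs of distinct points, and $n_x$ is the order at $x$ of $\sum_\ell\mu_\ell\,dz/(z_\ell-z)$.
\end{corollary}

\begin{proof}
Theorem \ref{main} applies in $\mc D'(\C^m)$, and we only have to compute $\Theta$. By Lemma \ref{PL},
\[ \eta^*=\frac1\pi\sum_\ell\frac{\mu_\ell\,dz}{z_\ell-z}=-\frac u\pi\prod_{x\in\C}(z-x)^{n_x}dz,\qquad\sum_{x\in\hat\C}n_x=-2 .\]
Hence
\[ \lambda(x)=\log|u/\pi|^2+\sum_{x'\in\C\setminus\{x\}}n_{x'}\log|x-x'|^2-(1+n_x)\log g(x),\]
where the sum is omitted if $x=\infty$. Next, $\int\log|z-x|^2\kappa(\dd z)=\log g(\infty)-\log g(x)$, because the difference of the two sides is harmonic in $x\in\C$ and vanishes at infinity. So
\[ \int\lambda\,\kappa=2\log|u/\pi|^2-\sum_{x\in\hat\C}n_x\log g(x)-I_g .\]
Insert both formulas in \eqref{Theta2}. As $\sum_x(a_x+\alpha_x)=4bs_0+2(b+Q)$, the coefficient of $\log|u/\pi|^2$ is $-s_0$. That of $\log g(x)$ is $h_x$, by \eqref{hx}. That of $\log|x-x'|$ is
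\[ -\frac1{2b}\big((a_x+\alpha_x)n_{x'}+(a_{x'}+\alpha_{x'})n_x\big)=\alpha_x\alpha_{x'}-a_xa_{x'}.\qedhere\]
\end{proof}

\subsection{Weyl anomaly}
We return to the general setting. Let $g'=e^\varphi g$ with $\varphi$ smooth, and let $S=\int(\varphi\Delta_g\varphi+2K_g\varphi)\dd\vg$. We use two known formulas for the passage from $g$ to $g'$. First, the Liouville correlation function is multiplied by \cite{GRV}, \cite[Section 2]{GKRV}
\begin{equation}\label{weylL}
\exp\Big(\frac{1+6Q^2}{96\pi}S-\sum_x\frac{\alpha_x}2\Big(Q-\frac{\alpha_x}2\Big)\varphi(x)\Big).
\end{equation}
Second, let $\mc N$ be the Gram matrix of a fixed basis of $W_0$. By the anomaly formula for Quillen metrics \cite{Bost}, $\det\mc D_0/\det\mc N$ is multiplied by $\exp(-\frac S{48\pi}+\int\varphi\,c_1)$.

\begin{corollary}[{\cite[Lemma 6.18]{GKR}}]
Under the assumptions of Theorem \ref{main}, with $\mathbf c=3k/(k-2)$ and $\triangle_j=-j(j+1)/(k-2)$,
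\[ \Big\cjg\prod_\ell V_{j_\ell,\mu_\ell}(z_\ell)\Big\cjd^{\HH^3}_{g'}=e^{\frac{\mathbf c}{96\pi}S-\sum_\ell\triangle_{j_\ell}\varphi(z_\ell)}\Big\cjg\prod_\ell V_{j_\ell,\mu_\ell}(z_\ell)\Big\cjd^{\HH^3}_{g}.\]
\end{corollary}

\begin{proof}
The product $\cjg\cdot,\cdot\cjd$ on $1$-forms is conformally invariant. So is the affine space $\Gamma_\mu+W_1$, which is determined by the residues of $\eta^*$. The measure $\delta_{\Vz^0}$ is proportional to $\det\mc N$ by \eqref{delta}. Hence $A\,\delta_{\Vz^0}$ is multiplied by $\exp(\frac S{48\pi}-\int\varphi\,c_1)$.

In \eqref{Theta2}, the function $\lambda$ changes by $-\varphi$, the finite part $\lambda(x)$ by $-(1+n_x)\varphi(x)$, and $\kappa$ by $\frac1{4\pi}(\Delta_g\varphi)\vg$. By \eqref{lelong}, $\int\lambda\kappa$ changes by $2\int\varphi\,c_1-\sum_xn_x\varphi(x)-\frac S{4\pi}$. Using \eqref{hx} and $Q^2-b^2=2+b^{-2}$, we see that $\log\Theta$ changes by
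\[ \sum_xh_x\varphi(x)+\int\varphi\,c_1-\frac{Q^2-b^2}{16\pi}S .\]
Combine these two changes with \eqref{weylL} in \eqref{corresp}. The terms with $c_1$ cancel, the coefficient of $S/96\pi$ is $3+6b^2=\mathbf c$, and that of $\varphi(x)$ is $-\frac{a_x}2(b-\frac{a_x}2)$. The latter equals $-\triangle_{j_\ell}$ at $z_\ell$ and vanishes elsewhere.
\end{proof}

\end{document}
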